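# Are Two Chores per Agent Necessary for Envy-Freeness?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the division of $m$ indivisible chores among $n$ agents whose additive costs are drawn independently from a distribution. For densities bounded above and below, earlier work showed that an envy-free allocation is likely to exist when $m\ge 2n$ and unlikely to exist when $m\le 1.12n$, leaving the right constant open. We show that $2$ is the optimal constant for this class of distributions, although it is the threshold for none of its members. More generally, we associate a parameter $\kappa$ with every non-atomic distribution. Existence extends to $m\ge(2-\delta)n$ for some $\delta>0$ exactly when $\kappa$ is finite, and the best such $\delta$ is $e^{-\Theta(\kappa)}$. For distribution functions that behave like $x^q$ near zero, the best $\delta$ is $(1+o(1))\kappa e^{-\kappa/2}$ as $q\to\infty$.

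## 1 Introduction

Night shifts, teaching duties and referee reports all have to be given to someone, and the people who receive them compare their loads. A division of such *chores* is *envy-free* if nobody would rather have another person's share (Foley 1967). This is not always achievable: if there is only one chore, whoever does it is envious. Following Dickerson et al. (2014), one therefore asks how large the number $m$ of items must be for an envy-free allocation to be likely when $n$ agents have random preferences.

For goods, Manurangsi and Suksompong (2020) found that the answer depends on divisibility. If $n$ divides $m$, then $2n$ goods suffice, whereas other values of $m$ may need to be of order $n\log n/\log\log n$. The same authors later showed that chores behave differently (Manurangsi and Suksompong 2025). If the cost distribution is *PDF-bounded*, meaning that its density on $[0,1]$ lies between positive constants $\alpha$ and $\beta$, then every $m\ge2n$ suffices. Their non-existence result covers $m\le(\nu-\epsilon)n$, where $\nu\approx1.1256$. To our knowledge, neither bound has been improved. The range between them presents a new difficulty, since some agents must receive a single chore and nobody may envy these agents. Can the constant $2$ be lowered?

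In this paper, we show that it can be lowered for each PDF-bounded distribution, but not for all of them at once. Let $\delta(\mathcal D)$ be the *margin* by which $m/n$ can drop below $2$ under a distribution $\mathcal D$. Let $\kappa$ be, asymptotically, the expected number of chores that an agent finds cheaper than her two cheapest chores together. For every non-atomic distribution, we prove that
$$\frac{\kappa}{e^{\kappa/2}+\kappa^{C}}\le\delta(\mathcal D)\le e^{-c\kappa},$$
where $C,c>0$ are absolute constants and the margin is zero if $\kappa=\infty$ (Theorems 3.1 and 4.1). It follows that the best constant valid for all PDF-bounded distributions with $\beta/\alpha\le\rho$ is $2-e^{-\Theta(\rho)}$ (Corollary 4.4). For distribution functions that behave like $x^q$ near zero, the left-hand bound is correct up to a factor tending to $1$ as $q\to\infty$ (Theorem 4.2). We also extend non-existence to $m\le1.24n$ for all non-atomic distributions, and to $m\le1.3n$ for the uniform distribution (Proposition 4.3). We do not determine the exact margin of the uniform distribution, and our lower bound on it is very small.

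### 1.1 Related Work

Our existence proof builds on the main idea of Manurangsi and Suksompong (2020): form a graph of good agent–item pairs, delete the edges that could create envy, and use *local resilience* (Sudakov and Vu 2008) to show that a perfect matching survives. Their treatment of 4-cycles reappears here, as does their use of the first moment method for non-existence. We apply the idea to a graph in which each vertex selects a constant number of edges, a model whose matchings were studied by Walkup (1980). Our notion of a coveted chore extends the "repeated favorite" argument of Manurangsi and Suksompong (2025), who also used the Efron–Stein inequality in this setting.

Kale, Kulkarni, and Garg (2025) proved existence for $m\ge5n$ when the chores are not identically distributed. For goods, Manurangsi and Suksompong (2021) showed that $m=\Omega(n\log n/\log\log n)$ suffices regardless of divisibility. Further work treats asymmetric agents (Bai and Gölz 2022), non-additive valuations (Benadè et al. 2023; Manurangsi 2026), and subsidies (Wu 2026).

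## 2 Preliminaries

Let $N=[n]$ be the agents and $M=[m]$ the chores. The costs $d_i(j)$ are drawn independently from a fixed non-atomic distribution $\mathcal D$ on $[0,1]$ with distribution function $F$, and they are additive. An *allocation* is a partition $(M_1,\dots,M_n)$ of $M$. It is *envy-free* if $d_i(M_i)\le d_i(M_{i'})$ for all $i,i'\in N$. A chore is a *singleton* if it forms a bundle on its own.

The quantiles $U_{ij}:=F(d_i(j))$ are independent and uniform on $[0,1]$. We assume throughout that they are positive and distinct, which holds almost surely. An envy-free allocation then has no empty bundle, so it has at least $2n-m$ singletons. "With high probability" means with probability tending to $1$ as $n\to\infty$, and logarithms are natural.

**Definition 2.1.** The *margin* $\delta(\mathcal D)$ is the supremum of all $\delta\in(0,1)$ such that an envy-free allocation exists with high probability whenever $(2-\delta)n\le m<2n$. It is $0$ if there is no such $\delta$.

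**Definition 2.2.** Let $f_i$ be the total cost of agent $i$'s two cheapest chores. Agent $i$ *covets* chore $j$ if $d_i(j)<f_i$. Let $\kappa_m$ be the expected number of chores that an agent covets, and let $\kappa:=\limsup_{m\to\infty}\kappa_m$.

Every agent covets her two cheapest chores, so $\kappa_m\ge2$. Every bundle of two or more chores costs agent $i$ at least $f_i$. Hence, *in an envy-free allocation, an agent who covets a singleton must herself hold a singleton.*

The parameter $\kappa$ is comparable to the doubling ratio of $F$ at the bottom of its support,
$$\Delta:=\lim_{u\to0}\ \sup\{F(2x)/F(x): 0<F(x)\le u\}.$$
We say that $\mathcal D$ has *exponent* $q>0$ if $F(x)/x^q$ has a positive finite limit as $x\to0$. The next lemma is proved in Appendix A.

**Lemma 2.3.**

(a) *We have $\Delta/e\le\kappa\le2\Delta$.*

(b) *If $\mathcal D$ is PDF-bounded, then $\kappa\le4\beta/\alpha$. For every $\rho\ge1$, some PDF-bounded distribution has $\beta/\alpha=\rho$ and $\kappa\ge\rho/e$.*

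(c) *If $\mathcal D$ has exponent $q$, then $\kappa_m\to\kappa=2\int_0^1(1+w^{1/q})^q\,dw$. This equals $3$ for $q=1$, and $(4/3+o(1))2^q$ as $q\to\infty$.*

We use the Chernoff bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge t]\le e^{-t/6}$ for $t\ge2\mu$, where $X$ is binomial with mean $\mu$. A *perfect 2-matching* matches every agent to two chores and every chore to one agent. By Hall's theorem, a bipartite graph with twice as many chores as agents has one if every set $X$ of agents has at least $2|X|$ neighbors.

## 3 Existence

This section proves that a linear number of agents can be given a single chore whenever $\kappa$ is finite.

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. Suppose that $\kappa<\infty$, and let $\delta:=\kappa/(e^{\kappa/2}+\kappa^C)$. If $(2-\delta)n\le m\le2n$, then with high probability an envy-free allocation exists and can be found in polynomial time.*

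### 3.1 Warm-Up: Making Room for Singletons

We begin with an informal account. For $m=2n$, Manurangsi and Suksompong (2020) match agents to chores along pairs whose quantile is $O(\log n/n)$. That guarantee is too weak for us, because a typical chore lies below this threshold for order $\log n$ agents, any of whom might envy its holder.

We instead let each agent and each chore select a constant number of its cheapest pairs. Most agents then have only a constant number of chores to worry about. We make a chore $j$ a singleton only if exactly one agent covets it, and we give it to that agent. Every other agent for whom $j$ is fairly cheap receives her two cheapest chores, so she does not envy the holder of $j$.

These assignments remove linearly many vertices from the graph. However, if the singletons are far apart, each remaining vertex loses at most one selected edge. Local resilience then lets us give two chores to everyone else.

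### 3.2 The Algorithm

Assume for the rest of this section that $\kappa<\infty$ and $1.5n\le m\le2n$. Set
$$K:=3\kappa,\qquad\tau:=a\kappa,\qquad T:=K\tau,$$
where $a\ge50$ is a sufficiently large absolute constant. By Lemma 2.3(a), $F(2x)\le KF(x)$ whenever $F(x)$ is positive and small enough. Let $G_t$ be the bipartite graph on $N\cup M$ with edges $\{(i,j):U_{ij}\le t/n\}$, and let $\Gamma:=G_{\log^3n}$.

Each vertex, whether agent or chore, *picks* the 50 pairs containing it that have the lowest cost. We use three further terms.

- A pick is *long* if it is not an edge of $G_\tau$.
- A chore $j$ is *exposed* if $d_i(j)\le2d_i(j')$ for some long pick $(i,j')$.
- A vertex is *flawed* if it is an endpoint of a long pick, is an exposed chore, or lies on a cycle of length at most 6 in $\Gamma$. Let $B$ be the set of flawed vertices.

**Algorithm 1** (given the cost thresholds that define $G_\tau$, $G_T$ and $\Gamma$)

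1. Let $J$ be the set of chores coveted by exactly one agent. For $j\in J$, call this agent $o(j)$.
2. Join two chores of $J$ if their distance in $G_T$ is at most 6. Find an independent set $I$ in this graph by repeatedly taking a vertex of minimum degree and deleting it together with its neighbors.
3. Discard every chore of $I$ that is within distance 3 of a flawed vertex in $G_T$. Let $S$ consist of $2n-m$ of the remaining chores, or return NULL if there are too few.
4. For each $j\in S$, give $\{j\}$ to $o(j)$, and give every other $G_T$-neighbor of $j$ her two cheapest chores.
5. Let $N'$ and $M'$ be the agents and chores not yet used. Let $H$ consist of the picks between $N'$ and $M'$ that lie on no 4-cycle of $\Gamma$. Complete the allocation with a perfect 2-matching of $H$, or return NULL if there is none.

Call an instance *typical* if every vertex has degree at least 50 in $G_{\log^2n}$ and at most $4\log^3n$ in $\Gamma$. By the Chernoff bounds, an instance is typical with probability $1-n^{-\omega(1)}$. In a typical instance, all picks are edges of $\Gamma$. The next three lemmas concern typical instances with $n$ sufficiently large.

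**Lemma 3.2.** *Suppose that $i$ covets $j$, or more generally that $d_i(j)\le2d_i(j')$ for some pick $(i,j')$. Then $(i,j)$ is an edge of $\Gamma$. If $j$ is not exposed, it is also an edge of $G_T$.*

*Proof.* If $i$ covets $j$, we may take $j'$ to be her second cheapest chore. We have $U_{ij}\le KU_{ij'}\le K\log^2n/n$, which gives the first claim. If $j$ is not exposed, then $(i,j')$ is not long, so $U_{ij}\le K\tau/n$. ∎

For $j\in S$, let $Z_j$ consist of $j$, its $G_T$-neighbors, and the chores that Step 4 gives to these neighbors. Let $D_j$ be the ball of radius 3 around $j$ in $G_T$. By Steps 2 and 3, these balls are disjoint and contain no flawed vertex.

**Lemma 3.3.** *Step 4 assigns each agent at most one bundle and each chore at most once, and $|M'|=2|N'|$. Each vertex of $N'\cup M'$ makes at most one pick whose other endpoint lies outside $N'\cup M'$.*

*Proof.* Fix $j\in S$. As $j$ is not exposed, Lemma 3.2 shows that $o(j)$ is a $G_T$-neighbor of $j$. Any other neighbor $i$ does not covet $j$, so her two cheapest chores differ from $j$. Since $i$ is not flawed, these chores are adjacent to her in $G_T$. Two neighbors cannot receive the same chore, as this would put $j$ on a 4-cycle.

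Thus $Z_j$ is spanned by a tree of depth at most 2 in $G_T$, rooted at $j$. In particular $Z_j\subseteq D_j$, so the sets $Z_j$ are disjoint. The number of chores in $Z_j$ is one less than twice the number of agents in it. Hence $|M'|-2|N'|=m-2n+|S|=0$.

Now suppose that $v\in N'\cup M'$ picks a vertex of $Z_j$. That vertex is not flawed, so the pick is an edge of $G_T$, and $v\in D_j$. A second such pick would have to enter the same set $Z_j$. Together with the tree, the two picks would put $v$ on a cycle of length at most 6, although $D_j$ has no flawed vertex. ∎

**Lemma 3.4.** *Any allocation returned by Algorithm 1 is envy-free.*

*Proof.* An agent $i$ served in Step 4 has cost at most $f_i$, so she envies no bundle of size two. She covets no singleton held by someone else, so she envies no singleton either.

Consider $i\in N'$, and let $j'$ be the costlier of her two chores. Then $(i,j')$ is a pick and $d_i(M_i)\le2d_i(j')$. So Lemma 3.2 applies to every chore that she finds cheaper than $M_i$.

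If she envied the holder of $j\in S$, then $(i,j)$ would be an edge of $G_T$, because $j$ is not exposed. She would then have been served in Step 4, a contradiction.

If she envied an agent $i'$ with two chores, both chores would be adjacent to $i$ in $\Gamma$. Both are also joined to $i'$ by picks, so these picks would lie on a 4-cycle of $\Gamma$. This contradicts the definition of $H$ if $i'\in N'$. Otherwise, it contradicts the fact that $i'$ is not flawed. ∎

It remains to show that the algorithm is unlikely to return NULL.

### 3.3 Bounding the Number of Chores Removed

Let $\lambda:=\kappa_mn/m$ be the expected number of agents who covet a given chore. Let $P_r$ be the number of unordered pairs of chores that are at distance at most 6 in $G_T$ and are each coveted by at most $r$ agents.

**Lemma 3.5.** *For each fixed integer $r\ge1$, the following hold with high probability.*

(a) *The numbers of chores coveted by no agent and by exactly one agent are $me^{-\lambda}+o(n)$ and $m\lambda e^{-\lambda}+o(n)$, respectively.*

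(b) $P_r\le14T^6(1+2\lambda)^{2r}e^{-2\lambda}n+o(n)$.

(c) $|B|\le e^{-\tau/10}n$.

(d) *The 4-cycles of $\Gamma$ are pairwise vertex-disjoint.*

The proof is in Appendix B. The important feature of (b) is the factor $e^{-2\lambda}$. For large $\lambda$, it shows that Step 2 loses only a small fraction of $J$.

### 3.4 Local Resilience of the Picks

The sets $N'$ and $M'$ depend on the costs, so we need a statement that covers every choice of them.

**Lemma 3.6.** *With high probability, the following holds for all $N'\subseteq N$ and $M'\subseteq M$ with $|M'|=2|N'|$. Every bipartite graph $H$ on $N'\cup M'$ that contains at least 47 of the picks made by each of its vertices has a perfect 2-matching.*

*Proof.* We first show that, with high probability, there are no sets $X\subseteq N$ and $Y\subseteq M$ with $1\le|X|=x\le n/2$ and $|Y|=2x$ such that either

(i) every agent of $X$ makes at least 47 picks into $Y$, or

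(ii) every chore of $Y$ makes at least 47 picks into $X$.

Different agents pick independently, and so do different chores. A vertex makes at least 47 picks into a fixed set containing a fraction $p$ of the other side with probability at most $\binom{50}{3}p^{47}=19600p^{47}$.

For (i), put $p=2x/m\le2/3$. Since $n/x\le4/(3p)$, the union bound for a given $x$ is
$$\binom nx\binom m{2x}(19600p^{47})^x\le\left(\frac{4e^3}{3}\cdot19600\,p^{44}\right)^x\le p^x.$$
For (ii), put $p=x/n\le1/2$. The union bound is at most
$$\left((e/p)^3(19600p^{47})^2\right)^x\le p^x.$$
In both cases $p^x\le(2/3)^x$, and $p^x\to0$ for each fixed $x$. Hence the sums over $x$ tend to zero.

Now suppose that some $X\subseteq N'$ has fewer than $2|X|$ neighbors in $H$. If $|X|\le n/2$, we obtain (i) by enlarging its neighborhood. Otherwise $X':=N'\setminus X$ has size less than $n/2$, and more than $2|X'|$ chores of $M'$ have all their $H$-neighbors in $X'$. These chores do have neighbors, so $X'\ne\emptyset$, and we obtain (ii). Hall's condition therefore holds. ∎

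### 3.5 Putting Things Together

*Proof of Theorem 3.1.* We will take $C\ge2$, so that $\delta\le1/2$ and $\kappa\delta\le1$. Assume that the instance is typical and satisfies Lemma 3.5 with $r=1$, as well as Lemma 3.6.

Step 2 achieves Turán's bound (see Halldórsson and Radhakrishnan 1997). Indeed, a round that deletes $w$ vertices deletes at least $w(w-1)/2$ edges, and the graph has at most $P_1$ edges. The Cauchy–Schwarz inequality then gives $|I|\ge|J|^2/(|J|+2P_1)$.

We have $|J|=\kappa_me^{-\lambda}n+o(n)$ and $(1+2\lambda)/\kappa_m\le1/2+4/3<2$. Therefore
$$\frac n{|I|}\le\frac{e^\lambda}{\kappa_m}+112T^6+o(1).$$
The function $z\mapsto e^{zn/m}/z$ is increasing for $z\ge2$, and $\kappa_m\le\kappa+o(1)$. Up to an additive $o(1)$, the first term is thus at most
$$\frac{e^{\kappa/(2-\delta)}}\kappa\le\frac{e^{\kappa/2}e^{\kappa\delta/2}}\kappa\le\frac{e^{\kappa/2}(1+\kappa\delta)}\kappa\le\frac{e^{\kappa/2}}\kappa+\kappa.$$
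Hence $|I|\ge n/L$ for large $n$, where $L:=e^{\kappa/2}/\kappa+113T^6$.

Since $L\le e^{\tau/100}+113\tau^{12}$ and $\tau\ge2a$, a sufficiently large absolute constant $a$ ensures that $e^{-\tau/10}\le1/(L(L+1))$. The balls of radius 3 around the chores of $I$ are disjoint, so each flawed vertex causes at most one discard in Step 3. The number of chores that remain is at least
$$\frac nL-\frac n{L(L+1)}=\frac n{L+1}.$$
As $T=3a\kappa^2$, we can choose $C$ so that $\kappa^{C-1}\ge113T^6+1$ for all $\kappa\ge2$. Then $n/(L+1)\ge\delta n\ge2n-m$, and Step 3 succeeds.

Each vertex of $N'\cup M'$ loses at most one of its picks to Step 4, by Lemma 3.3. It loses at most two more to 4-cycles, by Lemma 3.5(d). So Step 5 succeeds by Lemma 3.6, and the output is envy-free by Lemma 3.4. Every step runs in polynomial time. ∎

## 4 Non-Existence

Our first negative result shows that the margin must be exponentially small in $\kappa$.

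**Theorem 4.1.** *There is an absolute constant $c>0$ such that $\delta(\mathcal D)\le e^{-c\kappa}$ for every non-atomic distribution $\mathcal D$. In particular, $\delta(\mathcal D)=0$ if $\kappa=\infty$.*

Since $\kappa$ is a limit superior, this theorem concerns infinitely many values of $n$. For distributions with a large exponent, we obtain a sharp bound that applies to all large $n$.

**Theorem 4.2.** *For every $\epsilon>0$ there is $q_0$ such that the following holds. If $\mathcal D$ has exponent $q\ge q_0$ and $m\le\left(2-(1+\epsilon)\kappa e^{-\kappa/2}\right)n$, then with high probability no envy-free allocation exists.*

The next result covers distributions for which $\kappa$ is small.

**Proposition 4.3.** *If $m\le1.24n$, then with high probability no envy-free allocation exists. For the uniform distribution, the same holds if $m\le1.3n$.*

The proofs are in Appendix C, and we outline them here. A first moment calculation over allocations gives Proposition 4.3. It also shows that an envy-free allocation has fewer than $0.95n$ singletons. Many agents therefore hold larger bundles, and none of them may covet a singleton. When most agents covet $\Omega(\kappa)$ chores, this limits the number of singletons to $e^{-\Omega(\kappa)}n$. Sets of that size span few edges of $G_T$, from which we deduce that the singletons can hardly outnumber the chores coveted by at most one agent. There are about $\kappa e^{-\kappa/2}n$ such chores, which matches the number that Algorithm 1 can use.

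**Corollary 4.4.**

(a) *For every PDF-bounded distribution, there is $\delta>0$ such that an envy-free allocation exists with high probability whenever $m\ge(2-\delta)n$.*

(b) *For $\rho\ge1$, the infimum of $\delta(\mathcal D)$ over PDF-bounded distributions with $\beta/\alpha\le\rho$ is $e^{-\Theta(\rho)}$. Thus no constant below $2$ works for all PDF-bounded distributions.*

(c) *For distributions with exponent $q$, as $q\to\infty$,*
$$\delta(\mathcal D)=(1+o(1))\,\kappa e^{-\kappa/2}=\exp\left(-(2/3+o(1))\,2^q\right).$$

*Proof.* Part (a) combines Theorem 3.1 and Lemma 2.3(b) with the theorem of Manurangsi and Suksompong (2025) that, for PDF-bounded distributions, an envy-free allocation exists with high probability when $m\ge2n$. Part (b) follows from Theorems 3.1 and 4.1 and Lemma 2.3(b). Part (c) follows from Theorems 3.1 and 4.2 and Lemma 2.3(c). ∎

## 5 Discussion

We have characterized the distributions under which envy-free allocations remain likely with fewer than two chores per agent, and identified the optimal constant for the PDF-bounded class. The answer depends on how the cost of one cheap chore compares with the cost of two.

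The exact margin of an individual distribution remains open. For the uniform distribution, we know only that it is positive and at most $0.7$, and our constants are far from optimized. We also do not know whether the formula $(1+o(1))\kappa e^{-\kappa/2}$ holds for all distributions with large $\kappa$. Another direction is to allow the distribution to depend on the chore, as in the work of Kale, Kulkarni, and Garg (2025).

## Appendix A: Proof of Lemma 2.3

An agent covets $j$ exactly when $j$ is cheaper than the two cheapest *other* chores together. Hence $\kappa_m=m\,\mathbb E[F(X_1+X_2)]$, where $X_1<X_2$ are the two smallest of $m-1$ samples from $\mathcal D$.

(a) Let $u=F(x)>0$ be small and put $m=\lfloor1/u\rfloor$. We have $X_1>x$ with probability $(1-u)^{m-1}\ge1/e$. Thus $\kappa_m\ge mF(2x)/e\ge(1-u)F(2x)/(eF(x))$, which gives $\kappa\ge\Delta/e$.

Conversely, suppose that $\Delta<\infty$ and fix $\epsilon>0$. Except with probability exponentially small in $m$, we have $F(X_1+X_2)\le F(2X_2)\le(\Delta+\epsilon)F(X_2)$. Since $\mathbb E[F(X_2)]=2/m$, it follows that $\kappa\le2\Delta$.

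(b) The bounds $F(2x)\le2\beta x$ and $F(x)\ge\alpha x$ give $\Delta\le2\beta/\alpha$. For the example, let $x_k=2^{-k^2}$ for $k\ge1$. Take a density proportional to $\rho$ on $\bigcup_k[x_k,2x_k]$ and to $1$ elsewhere in $[0,1]$. Then $F(2x_k)/F(x_k)\to1+\rho$. Both claims now follow from (a).

(c) The pair $(mF(X_1),mF(X_2))$ converges in distribution to the first two points of a unit-rate Poisson process. These have the form $(WY,Y)$, where $W$ is uniform on $[0,1]$ and independent of $Y$, and $\mathbb E[Y]=2$. Consequently, $mF(X_1+X_2)$ converges in distribution to $Y(1+W^{1/q})^q$.

The ratio $F(2x)/F(x)$ is bounded over all $x>0$, so $mF(X_1+X_2)=O(mF(X_2))$ has bounded second moment. The expectations therefore converge as well. Finally, $((1+w^{1/q})/2)^q$ is at most $1$ and tends to $\sqrt w$ as $q\to\infty$, and $\int_0^1\sqrt w\,dw=2/3$. ∎

## Appendix B: Proof of Lemma 3.5

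We first reduce (a)–(c) to estimates of expectations. The Efron–Stein inequality (Boucheron, Lugosi, and Massart 2013) states that a function $g$ of independent variables satisfies $\operatorname{Var}(g)\le\frac12\sum_i\mathbb E[(g-g^{(i)})^2]$, where $g^{(i)}$ is obtained by resampling the $i$th variable. We take the variables to be the agents' cost vectors.

Each count in (a)–(c) is at most $n^{O(1)}$. On a typical instance, it is a sum over vertices of terms of size $(\log n)^{O(1)}$. By Lemma 3.2, each term is determined by the edges of $\Gamma$ within distance 10 of its vertex and by their costs. So if two typical instances differ in one agent's costs, their counts differ by $(\log n)^{O(1)}$. Atypical instances have probability $n^{-\omega(1)}$, so the variance is $n(\log n)^{O(1)}$. By Chebyshev's inequality, each count is within $o(n)$ of its mean with high probability.

(a) The agents covet a given chore independently, each with probability $\kappa_m/m=\lambda/n$. As $\lambda$ is bounded, the Poisson approximation gives the stated means.

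(b) A pair counted by $P_r$ is joined in $G_T$ by a path of length $\ell\in\{2,4,6\}$. There are at most $\frac12m^{\ell/2+1}n^{\ell/2}\le2^{\ell/2}n^{\ell+1}$ potential paths of length $\ell$. Each is present with probability $(T/n)^\ell$, so the expected number of paths is at most $14T^6n$.

The presence of a path depends only on the costs of the at most three agents on it. Each other agent independently covets at least one of its two ends with probability $2\lambda/n-p$, where $p$ is the probability of coveting both. In a typical instance an agent covets at most $4\log^3n$ chores, so $p=O(\log^6n/n^2)$ by symmetry. The probability that at most $2r$ of these agents covet an end is therefore
$$\sum_{h=0}^{2r}e^{-2\lambda}\frac{(2\lambda)^h}{h!}+o(1)\le(1+2\lambda)^{2r}e^{-2\lambda}+o(1).$$
Multiplying the two bounds proves (b).

(c) The expected number of cycles of length at most 6 in $\Gamma$ is $O(\log^{18}n)$, so they contribute $o(n)$.

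For a vertex $v$, let $R_v/n$ be the largest quantile among its picks. Every long pick is made by a vertex with $R_v>\tau$. Charge to such a vertex the 51 endpoints of its picks and all other chores that these picks expose. In a typical instance, a chore $j$ exposed by a pick $(i,j')$ of $v$ satisfies $U_{ij}\le KR_v/n$. We bound the expected number of pairs $(i,j)$ satisfying this inequality, conditional on the picks of $v$ and their quantiles.

- If $v$ is a chore, the quantiles of the other chores are still uniform. The expected number is at most $50mKR_v/n\le100KR_v$.
- If $v$ is an agent, her unpicked quantiles are uniform on $[R_v/n,1]$. The expected number among them is at most $mKR_v/n\le2KR_v$.

The expected charge is thus at most $51+100KR_v\le101KR_v$. For $t\ge100$, the Chernoff bound gives $\Pr[R_v>t]\le e^{-t/8}$, and so $\mathbb E[R_v\mathbf 1_{R_v>\tau}]\le(\tau+8)e^{-\tau/8}$. There are at most $3n$ vertices and $K\le\tau$. Hence
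$$\mathbb E|B|\le303\,\tau(\tau+8)e^{-\tau/8}n+o(n)\le\tfrac12e^{-\tau/10}n+o(n),$$
provided that the absolute constant $a$ is large enough.

(d) Two distinct intersecting 4-cycles form a graph with at most 8 edges and with more edges than vertices. The expected number of such subgraphs of $\Gamma$ is $O(\log^{24}n/n)=o(1)$. ∎

## Appendix C: Proofs for Section 4

No envy-free allocation exists when $m<n$, so we assume that $n\le m\le2n$.

**Lemma C.1.** *Let $r_1,\dots,r_n$ be positive integers with sum $m$, exactly $s\ge1$ of which equal $1$. The expected number of envy-free allocations with these bundle sizes is at most $m!/s^m$. For the uniform distribution, it is at most $2^{-(m-n)}m!/s^m$.*

*Proof.* Fix one of the $m!/\prod_ir_i!$ allocations with these sizes. An agent with one chore must find it the cheapest singleton, which has probability $1/s$. An agent with $r\ge2$ chores must find each of them cheaper than every singleton, which has probability $\binom{s+r}r^{-1}\le r!/s^r$. The agents are independent, so multiplying gives the first bound.

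For uniform costs, let $V$ be the agent's lowest cost for a singleton. The probability that her $r\ge2$ chores together cost at most $V$ is at most $\mathbb E[V^r]/r!=s!/(s+r)!\le s^{-r}$. The second bound follows because $\prod_ir_i!\ge2^{m-n}$. ∎

*Proof of Proposition 4.3.* Put $z=m/n$. There are at most $\binom mn$ vectors of positive bundle sizes, and each has $s\ge(2-z)n$. By Lemma C.1 and the bound $m!\le em(m/e)^m$, the expected number of envy-free allocations is at most $em\cdot e^{n\varphi(z)}$, where
$$\varphi(z)=z\log z-(z-1)\log(z-1)+z\log\frac z{e(2-z)}.$$
For uniform costs, we may subtract $(z-1)\log2$ from $\varphi(z)$. On $(1,2)$ we have
$$\varphi'(z)=\log\frac z{z-1}+\log\frac z{2-z}+\frac z{2-z}>1,$$
so both exponents are increasing in $z$. The proposition follows from $\varphi(1.24)<-0.02$ and $\varphi(1.3)-0.3\log2<-0.0009$. ∎

**Lemma C.2.** *Fix $R\ge11000$. Consider a sequence of pairs $(n,m)$ with $n\to\infty$. Suppose that for each pair there is an $x$ with $0.004\le mF(x)\le0.005$ and $F(2x)\ge RF(x)$. Then, with high probability, every envy-free allocation has at most $8e^{-R/10^5}n$ singletons.*

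*Proof.* We first rule out $s\ge0.95n$ singletons. A vector of bundle sizes with $s$ ones is specified by choosing $n-s$ agents and writing $m-n\le n$ as an ordered sum of $n-s$ positive integers. So there are at most $\binom n{n-s}^2\le e^{0.4n}$ such vectors. With $z=m/n$, we also have
$$\frac{m!}{s^m}\le em\cdot\exp\left(nz\log\frac z{0.95e}\right)\le em\cdot e^{-0.5n},$$
because $z\log(z/(0.95e))$ is convex and is below $-0.5$ at $z=1$ and $z=2$. By Lemma C.1 and a union bound over $s$, with high probability no envy-free allocation has $s\ge0.95n$.

Next, with probability at least $0.995$, all of an agent's costs exceed $x$. In that case she covets every chore of cost at most $2x$. The number of chores of cost at most $2x$ is binomial with mean at least $0.004R$, so it exceeds $R/500$ with probability at least $1-e^{-R/2000}\ge0.995$. Hence, with high probability, at least $0.98n$ agents each covet more than $R/500$ chores.

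Condition on such a set of agents. It depends only on each agent's sorted list of costs, so the agents' rankings of the chores remain independent and uniform. Fix a set $S$ of $s<0.95n$ singletons and a set $O$ of $s$ agents who hold them. At least $0.03n$ agents outside $O$ covet more than $R/500$ chores. In an envy-free allocation, none of them covets a chore of $S$. This has probability at most
$$(1-s/m)^{0.03nR/500}\le e^{-3Rs/10^5}.$$
There are at most $(2e^2n^2/s^2)^s$ choices of $S$ and $O$. For $s\ge8e^{-R/10^5}n$, the product of these two bounds is at most $4^{-s}$. Its sum over such $s$ tends to zero. ∎

*Proof of Theorem 4.1.* Let $11000\le R<\Delta$. There are points $x$ with $F(x)>0$ arbitrarily small and $F(2x)\ge RF(x)$. Given $\delta$ with $8e^{-R/10^5}<\delta<1$, put
$$m=\lfloor0.005/F(x)\rfloor,\qquad n=\lfloor m/(2-\delta)\rfloor.$$
Along these pairs, $(2-\delta)n\le m<2n$ eventually holds, and $(2n-m)/n\to\delta$. An envy-free allocation needs at least $2n-m$ singletons, so by Lemma C.2, with high probability none exists. Thus $\delta(\mathcal D)\le8e^{-R/10^5}$.

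If $\kappa=\infty$, then $\Delta=\infty$ by Lemma 2.3(a), and we let $R\to\infty$. If $33000\le\kappa<\infty$, we take $R=\kappa/3$. Proposition 4.3 also gives $\delta(\mathcal D)\le0.76$ for every $\mathcal D$. Together these bounds imply $\delta(\mathcal D)\le e^{-c\kappa}$ for a sufficiently small absolute constant $c>0$. ∎

*Proof of Theorem 4.2.* Fix an integer $r$ with $(1-6/r)(1+\epsilon)>1$. We take $q$, and hence $\kappa$, sufficiently large in terms of $\epsilon$.

We have $F(2x)/F(x)\to2^q$ as $x\to0$, and $\kappa\le2^{q+1}$. So Lemma C.2 applies to all large $n$ with $R=\kappa/4$. With high probability, the number $s$ of singletons in any envy-free allocation satisfies
$$(1+\epsilon)\kappa e^{-\kappa/2}n\le2n-m\le s\le\gamma n,\qquad\gamma:=8e^{-\kappa/(4\cdot10^5)}.\tag{1}$$
This settles the case $m<1.5n$, since $\gamma<1/2$. We may therefore assume that $m\ge1.5n$ and use the notation and lemmas of Section 3.

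The probability that some $s$ chores and $s$ agents span at least $3s$ edges of $G_T$ is at most
$$\binom ms\binom ns\binom{s^2}{3s}\left(\frac Tn\right)^{3s}\le\left(\frac{11T^3s}n\right)^s.$$
As $T=3a\kappa^2$, this is at most $2^{-s}$ for $s\le\gamma n$. With high probability, then, no such sets exist for any $s$ in the range (1). Assume this, and assume that the instance is typical and satisfies Lemma 3.5.

Consider an envy-free allocation whose set $S$ of $s$ singletons is held by the agents in $O$. Call a chore *quiet* if it is not flawed and at most $r$ agents covet it. Every agent who covets a chore of $S$ belongs to $O$. By Lemma 3.2, a chore of $S$ that is neither quiet nor flawed therefore sends more than $r$ edges of $G_T$ into $O$. Hence at most $|B|+3s/r$ chores of $S$ are not quiet.

We divide the quiet chores of $S$ into three classes.

1. *Those coveted by at most one agent.* By Lemma 3.5(a), there are at most $m(1+\lambda)e^{-\lambda}+o(n)$ of them.
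2. *Those, among the rest, coveted by an agent who also covets another quiet chore.* By Lemma 3.2, the two chores are at distance 2 in $G_T$. So there are at most $2P_r$ of them.
3. *All others.* Such a chore $j$ is coveted by an agent $i\in O$ who does not hold it. Her own chore $j'\in S$ satisfies $d_i(j')\le d_i(j)$, so she covets $j'$ too. As $j$ is not in class 2, the chore $j'$ is not quiet. The map $j\mapsto j'$ is injective, since two chores with the same image would be coveted by the same agent and would belong to class 2. So this class has at most $|B|+3s/r$ chores.

Adding these bounds gives
$$(1-6/r)\,s\le m(1+\lambda)e^{-\lambda}+2P_r+2|B|+o(n).$$
By Lemma 2.3(c), $\kappa/2-o(1)\le\lambda\le\kappa$ for large $n$. The function $(1+\lambda)e^{-\lambda}$ is decreasing, and $\tau\ge10\kappa$. Lemma 3.5(b) and (c) now yield
$$(1-6/r)\,\frac sn\le(\kappa+2)e^{-\kappa/2}+\left(28T^6(1+2\kappa)^{2r}+2\right)e^{-\kappa}+o(1).$$
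As $\kappa\to\infty$, the sum of the first two terms on the right is asymptotic to $\kappa e^{-\kappa/2}$. By our choice of $r$, this contradicts (1) once $q$ is large enough and $n\to\infty$. ∎
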